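\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\der}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\om}{\Omega}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of stability for qPAT]{A short proof of H\"older stability for Quantitative Photoacoustic Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alessandrini, Di Cristo, Francini and Vessella showed that two illuminations with unimodal ratio determine the diffusion and absorption coefficients in Quantitative Photoacoustic Tomography with H\"older stability. We give a short, self-contained proof of their theorem. Propagation of smallness is not needed: the vanishing rate of the gradient at any point is controlled on a single ball, the largest one centered at that point and contained in the domain.
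\end{abstract}
\maketitle

\section{Introduction}

Photoacoustic Tomography is a hybrid imaging method in which light supplies the contrast and ultrasound supplies the resolution. One first computes, from acoustic records, the optical energy absorbed inside a tissue. One then has to extract the optical coefficients from this energy. The second problem, Quantitative Photoacoustic Tomography (qPAT), is the subject of this note.

If the tissue occupies a domain $\om\subset\RR^n$, $n\geq2$, and $f$ is the illumination, the photon density $u$ satisfies
\begin{equation}\label{model}
\left\{\begin{array}{ll}
-\dive(D\nabla u)+\sigma u=0&\text{in }\om,\\[1mm]
u=f&\text{on }\der\om.
\end{array}\right.
\end{equation}
The unknowns are the diffusion coefficient $D$ and the absorption coefficient $\sigma$, and the datum is $H=\sigma u$ in $\om$.

Two positive illuminations $g_1$, $g_2$ produce solutions $u_1$, $u_2$ whose quotient $U=u_2/u_1$ is known from the data and satisfies
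\[
\dive(a\nabla U)=0,\qquad a=Du_1^2 .
\]
The core of the problem is to find $a$ from $U$. The early stability results \cite{BU,BR,RGZ} require a nondegeneracy condition such as $|\nabla U|>0$ in $\om$, which is hard to enforce when $n\geq3$. Alessandrini, Di Cristo, Francini and Vessella \cite{ADFV} obtained H\"older stability without it, assuming instead that $g_2/g_1$ is quantitatively unimodal.

The proof in \cite{ADFV} rests on a weighted estimate for $a$ taken from \cite{A}, and on a polynomial lower bound for the energy of $U$ on small balls. In the interior, this bound is derived from the Lipschitz propagation of smallness of \cite{AMR}, which involves a frequency of the boundary datum, and from the doubling inequality of \cite{GL}. A boundary layer is handled separately, by the Harnack inequality and the Hopf lemma. Later, Bonnetier, Choulli and Triki \cite{BCT} treated point sources, iterating a three-ball inequality along chains of balls before using a frequency function. Choulli \cite{Ch} proved a version of the theorem of \cite{ADFV} for smoother coefficients in general smooth domains, by a compactness argument and the technical results of \cite{BCT} and related papers.

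Our aim is a direct proof, under the hypotheses of \cite{ADFV} and with constructive constants. It has three steps.
\begin{enumerate}
\item An explicit barrier gives $|\nabla U|\geq c$ on $\der\om$ (Lemma \ref{boundary}).
\item The largest ball in $\om$ with a given center touches $\der\om$. By the first step, the frequency of $U$ on this ball is bounded, whatever its radius. The monotonicity of the frequency (Lemma \ref{growth}) then gives the polynomial lower bound on all concentric balls (Lemma \ref{energy}).
\item One test function converts this bound into stability for $a$ (Theorem \ref{cond}).
\end{enumerate}
The simplification comes mainly from the second step. In \cite{ADFV} the boundary gradient bound serves only to extend an interior estimate, whereas here it produces that estimate. As a result, propagation of smallness, chains of balls, the frequency of the boundary datum and the distinction between interior and boundary layer all disappear. The Harnack inequality is not used either. We quote no unique continuation theorem and no stability estimate, only the weak maximum principle, standard elliptic regularity and the Poincar\'e inequality.

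The individual tools are not new. The reduction to the equation for $U$ and the return to $D$, $\sigma$ follow \cite{BU,RGZ,ADFV}. Lemma \ref{boundary} is the boundary estimate of \cite{ADFV}, proved here with an exponential barrier of Hopf type. Lemma \ref{growth} is the monotonicity argument of Almgren and Garofalo--Lin \cite{GL}, written on solid balls as in Kukavica \cite{K} and Zhu \cite{Z}. The test function is a truncation of the one used by Bonito, Cohen, DeVore, Petrova and Welper \cite[Section 2]{BCDPW}; see \cite{ACZ} for its use in qPAT under a nondegeneracy condition. Localizing at a maximum point in order to remove the weight is an idea which \cite{ADFV} attributes to Sincich.

Section \ref{Sec2} contains the hypotheses and the statement. The three steps are carried out in Section \ref{Sec3}, and Section \ref{Sec4} completes the proof.

\section{Assumptions and Main Result}\label{Sec2}

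Let $B$ be the open unit ball of $\RR^n$. The domain $\om$ is bounded, of class $C^2$, and is the image of a $C^2$ diffeomorphism $F:B\to\om$ with
\begin{equation}\label{domain}
\|F\|_{C^2(B)}\leq Q_0,\qquad |F(x)-F(y)|\geq Q_1^{-1}|x-y|\quad\text{for }x,y\in B.
\end{equation}
For $j=1,2$, the coefficients $D^{(j)}$, $\sigma^{(j)}$ satisfy
\begin{equation}\label{coeff}
\begin{aligned}
&\lambda_0^{-1}\leq D^{(j)}\leq\lambda_0,&\qquad&\|D^{(j)}\|_{W^{1,\infty}(\om)}\leq E_0,\\
&\lambda_1^{-1}\leq\sigma^{(j)}\leq\lambda_1,&&\|\sigma^{(j)}\|_{W^{1,\infty}(\om)}\leq E_1.
\end{aligned}
\end{equation}
For $i=1,2$, the illuminations $g_i\in C^2(\der\om)$ satisfy
\begin{equation}\label{illum}
\|g_i\|_{C^2(\der\om)}\leq\mu_0,\qquad \mu_1^{-1}\leq g_i\leq\mu_1 .
\end{equation}

\begin{definition}\label{unimodal}
Let $0<m<M$, and let $\omega:[0,\infty)\to[0,\infty)$ be continuous and strictly increasing, with $\omega(0)=0$. A function $g\in C^1(\der\om)$ is \emph{quantitatively unimodal} if $m\leq g\leq M$, the sets $\Gamma_m=\{g=m\}$ and $\Gamma_M=\{g=M\}$ are non-empty, and the tangential gradient satisfies
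\begin{equation}\label{tangential}
|\nabla_Tg(x)|\geq\omega(\delta)\qquad\text{whenever }\dist(x,\Gamma_m\cup\Gamma_M)\geq\delta>0.
\end{equation}
\end{definition}

Denote by $u_i^{(j)}$ the solution of \eqref{model} with coefficients $D^{(j)}$, $\sigma^{(j)}$ and illumination $g_i$, and set $H_i^{(j)}=\sigma^{(j)}u_i^{(j)}$. The \emph{a-priori data} are $n$, $Q_0$, $Q_1$, $\lambda_0$, $\lambda_1$, $E_0$, $E_1$, $\mu_0$, $\mu_1$, $m$, $M$ and $\omega$.

\begin{theo}\label{main}
Assume \eqref{domain}--\eqref{illum}, and let $g=g_2/g_1$ be quantitatively unimodal. Suppose that
\[
\|H_i^{(1)}-H_i^{(2)}\|_{L^2(\om)}\leq\ep\quad(i=1,2),\qquad
\|D^{(1)}-D^{(2)}\|_{L^\infty(\der\om)}\leq\ep'.
\]
Then
\begin{equation}\label{stab}
\|D^{(1)}-D^{(2)}\|_{L^2(\om)}+\|\sigma^{(1)}-\sigma^{(2)}\|_{L^2(\om)}\leq C(\ep+\ep')^\theta,
\end{equation}
where $C>0$ and $\theta\in(0,1)$ depend only on the a-priori data.
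\end{theo}

\begin{rem}
This is the main theorem of \cite{ADFV}. Two further hypotheses made there are not needed: that $\Gamma_m$ and $\Gamma_M$ are connected, and that the $L^2(\der\om)$ distance of $g$ from its mean is bounded below. The proof also gives \eqref{stab} with $C(\ep^\theta+\ep')$ on the right.
\end{rem}

\section{Auxiliary results}\label{Sec3}

The main part of the work is the following estimate for the conductivity equation.

\begin{theo}\label{cond}
Let $\om$ satisfy \eqref{domain}, and let $a,b\in W^{1,\infty}(\om)$ satisfy
\[
C_0^{-1}\leq a,b\leq C_0,\qquad |\nabla a|,|\nabla b|\leq C_1 .
\]
Let $g$ be quantitatively unimodal with $\|g\|_{C^2(\der\om)}\leq C_2$, and let $u,v\in H^1(\om)$ solve
\[
\dive(a\nabla u)=\dive(b\nabla v)=0\ \text{ in }\om,\qquad u=v=g\ \text{ on }\der\om.
\]
Then
\begin{equation}\label{condest}
\|a-b\|_{L^\infty(\om)}\leq C\left(\|u-v\|_{L^2(\om)}^\theta+\|a-b\|_{L^\infty(\der\om)}\right),
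\end{equation}
where $C>0$ and $\theta\in(0,1)$ depend only on $n$, $Q_0$, $Q_1$, $C_0$, $C_1$, $C_2$, $m$, $M$, $\omega$.
\end{theo}

In this section, \emph{a-priori constants} are positive numbers depending only on the quantities just listed. The letters $c$, $C$ denote such constants and may change from line to line.

By \eqref{domain}, $F$ extends to a bi-Lipschitz map of $\ov B$ onto $\ov\om$, which is $C^1$ up to the boundary and sends $\der B$ onto $\der\om$. The first and second derivatives of $F$ and $F^{-1}$ are bounded by $C$. In particular $\diam\om\leq C$, and every $\phi\in W^{1,\infty}(\om)$ is Lipschitz on $\ov\om$ with constant at most $C\|\nabla\phi\|_{L^\infty(\om)}$.

We use two textbook facts on the operator $\mathcal L=\dive(A\nabla\,\cdot\,)-q$, where $A$ is a Lipschitz function bounded below by a positive constant and $q\geq0$ is bounded.
\begin{itemize}
\item[(M)] Let $G\subset\om$ be open and $\phi\in H^1(G)\cap C(\ov G)$. If $\mathcal L\phi\geq0$ weakly in $G$ and $\phi\leq0$ on $\der G$, then $\phi\leq0$ in $G$ \cite[Theorem 8.1]{GT}.
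\item[(R)] If $f\in C^2(\der\om)$, the weak solution of $\mathcal L\phi=0$ in $\om$, $\phi=f$ on $\der\om$, belongs to $C^{1,1/2}(\ov\om)\cap H^2_{loc}(\om)$. Its $C^{1,1/2}(\ov\om)$ norm is bounded in terms of $n$, $Q_0$, $Q_1$, $\inf A$, $\|A\|_{W^{1,\infty}}$, $\|q\|_{L^\infty}$ and $\|f\|_{C^2}$ \cite[Theorems 8.8, 8.33, 8.34]{GT}. (For the dependence on $\om$, pull the equation back to $B$ by $F$.)
\end{itemize}
Thus $m\leq u\leq M$ and $\|u\|_{C^{1,1/2}(\ov\om)}\leq C$, and the same holds for $v$.

\begin{lem}\label{boundary}
Under the assumptions of Theorem \ref{cond}, $|\nabla u|\geq c$ on $\der\om$.
\end{lem}

\begin{proof}
Choose $p\in\der B$ with $F(p)\in\Gamma_m$. Since $u\circ F$ is Lipschitz, there is an a-priori constant $\eta$ such that
\[
M-u\geq\frac{M-m}{2}\quad\text{on the compact set }\Sigma=F\left(\{y\in\ov B:|y-p|\leq\eta\}\right).
\]
Let $G=\om\setminus\Sigma$, and define $\psi$ on $\ov G$ by
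\[
\psi(F(y))=\frac{1-|y|^2}{|y-p|^2}=-1-\frac{2p\cdot(y-p)}{|y-p|^2}.
\]
The gradient in $y$ of the right-hand side has length $2|y-p|^{-2}\geq1/2$. Hence $\psi\geq0$, $|\nabla\psi|\geq c$ and $\|\psi\|_{C^2(G)}\leq C$. We can therefore fix an a-priori constant $\tau$ so large that
\[
\dive\left(a\nabla e^{\tau\psi}\right)=\tau e^{\tau\psi}\left(\tau a|\nabla\psi|^2+\dive(a\nabla\psi)\right)\geq0\quad\text{in }G,
\]
and then an a-priori constant $\kappa$ so small that $\kappa(e^{\tau\psi}-1)\leq(M-m)/2$ on $\ov G$. Each point of $\der G$ lies either in $\Sigma$ or in $\der\om$, where $\psi=0$. In both cases $\kappa(e^{\tau\psi}-1)\leq M-u$ at that point, so (M) gives
\[
M-u\geq\kappa(e^{\tau\psi}-1)\geq\kappa\tau\psi\quad\text{in }G.
\]
If $F(y)\in\Gamma_M$, then $F(y)\notin\Sigma$. Thus, for $t<1$ close to $1$,
\[
u(F(y))-u(F(ty))\geq\kappa\tau\,\psi(F(ty))\geq\frac{\kappa\tau}{4}(1-t).
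\]
Dividing by $1-t$ and letting $t\to1$, we get $|\nabla u|\geq c$ on $\Gamma_M$. The same argument applied to $m+M-u$ gives this bound on $\Gamma_m$. By the H\"older continuity of $\nabla u$, the bound persists, with $c/2$ in place of $c$, within an a-priori distance $\delta$ of $\Gamma_m\cup\Gamma_M$. On the rest of $\der\om$ we have $|\nabla u|\geq|\nabla_Tg|\geq\omega(\delta)$ by \eqref{tangential}.
\end{proof}

The next lemma concerns a single ball $B_d=\{|x|<d\}$. Since the coefficient is scalar, it holds for any radius and needs no change of variables.

\begin{lem}\label{growth}
Let $a>0$ be Lipschitz on $\ov{B_d}$ with $|\nabla a|\leq La$, and let $w\in C^1(\ov{B_d})\cap H^2_{loc}(B_d)$ solve $\dive(a\nabla w)=0$. For $0<r\leq d$ set
\[
h(r)=\int_{B_r}aw^2,\qquad I(r)=\int_{B_r}a|\nabla w|^2(r^2-|x|^2).
\]
If $h(d)>0$ and $K\geq n+Ld+e^{2Ld}I(d)/h(d)$, then
\begin{equation}\label{growthest}
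h(r)\geq(r/d)^Kh(d)\qquad\text{for }0<r\leq d.
\end{equation}
\end{lem}

\begin{proof}
Let $r<d$. All integrals are over $B_r$, and we write $\varphi=r^2-|x|^2$ and $S=\int a(x\cdot\nabla w)^2$. Testing the equation with $\varphi w$ gives
\begin{equation}\label{CS}
I=2\int aw\,x\cdot\nabla w,\qquad\text{whence}\qquad I^2\leq4hS.
\end{equation}
By the divergence theorem and \eqref{CS},
\begin{equation}\label{hprime}
rh'=\int\dive(aw^2x)=nh+I+\int(x\cdot\nabla a)w^2\leq nh+I+Lrh.
\end{equation}
Next we test with $\varphi\,x\cdot\nabla w\in H^1_0(B_r)$ and integrate by parts:
\[
0=2I-4S+\int a\varphi\,x\cdot\nabla|\nabla w|^2=2I-4S-\int\dive(a\varphi x)|\nabla w|^2 .
\]
Since $\dive(a\varphi x)=(n+2)a\varphi-2r^2a+\varphi\,x\cdot\nabla a$ and $I'=2r\int a|\nabla w|^2$, this reads
\begin{equation}\label{Iprime}
rI'=nI+4S+\int\varphi\,(x\cdot\nabla a)|\nabla w|^2\geq nI+4S-LrI.
\end{equation}

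The function $h$ is continuous and nondecreasing, so it is positive exactly on some interval $(r_0,d]$. There the frequency $N=I/h$ satisfies, by \eqref{CS}--\eqref{Iprime},
\[
rh^2N'=rI'h-rh'I\geq4hS-I^2-2LrIh\geq-2LrIh,
\]
that is, $N'\geq-2LN$. Hence $N(r)\leq e^{2Ld}N(d)$, and \eqref{hprime} becomes $rh'\leq Kh$. Integration gives \eqref{growthest} on $(r_0,d]$. If $r_0$ were positive, continuity would give $h(r_0)>0$, a contradiction. So $r_0=0$.
\end{proof}

\begin{lem}\label{energy}
Under the assumptions of Theorem \ref{cond}, there is an a-priori constant $K$ such that
\begin{equation}\label{lower}
\int_{B_r(x_0)}|\nabla u|^2\geq c\,r^K\qquad\text{for every ball }B_r(x_0)\subset\om.
\end{equation}
\end{lem}

\begin{proof}
Take $x_0$ as the origin, and let $d=\dist(0,\der\om)$, so that $r\leq d\leq C$. We apply Lemma \ref{growth} in $B_d$ to $w=u-\ov u$, where $\ov u$ is the mean of $u$ over $B_r$.

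Pick $y\in\der B_d\cap\der\om$. For $\kappa\in(0,1)$, let $B'\subset B_d$ be the ball of radius $\rho=\kappa d$ tangent to $\der B_d$ at $y$. On $B'$, the function $w$ differs by at most $C\rho^{3/2}$ from an affine function with gradient $\nabla u(y)$. The mean square over $B'$ of any such affine function is at least $\rho^2|\nabla u(y)|^2/(n+2)$. By Lemma \ref{boundary}, a sufficiently small a-priori choice of $\kappa$ therefore gives
\[
\left(\frac1{|B'|}\int_{B'}w^2\right)^{1/2}\geq\frac{\rho\,|\nabla u(y)|}{\sqrt{n+2}}-C\rho^{3/2}\geq c\rho .
\]
Thus $h(d)\geq cd^{n+2}$, while $I(d)\leq Cd^{n+2}$ because $|\nabla u|\leq C$. The quotient $I(d)/h(d)$ is then bounded independently of $d$, and Lemma \ref{growth} applies with an a-priori constant $K\geq n+2$. By the Poincar\'e inequality on $B_r$ and $r\leq d\leq C$,
\[
C\int_{B_r}|\nabla u|^2\geq h(r)\geq c\,r^Kd^{\,n+2-K}\geq c\,r^K.\qedhere
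\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{cond}]
For $\phi\in H_0^1(\om)$, testing the equation for $u$ with $\phi/a$ gives
\[
\left|\int_\om\nabla u\cdot\nabla\phi\right|=\left|\int_\om\frac{\phi}{a}\,\nabla a\cdot\nabla u\right|\leq C\|\phi\|_{L^2(\om)},
\]
and similarly for $v$. The choice $\phi=u-v$ yields
\begin{equation}\label{interp}
\|\nabla(u-v)\|^2_{L^2(\om)}\leq C\|u-v\|_{L^2(\om)}.
\end{equation}

Set
\[
s=\max_{\der\om}\frac ba,\qquad\zeta=\left(\frac ba-s\right)_+ .
\]
The function $\zeta$ vanishes on $\der\om$ and has an a-priori Lipschitz constant $\Lambda$. In particular $u\zeta$ and $u\zeta^2$ belong to $H_0^1(\om)$. Almost everywhere we have
\[
\begin{aligned}
a\zeta^2|\nabla u|^2+a\nabla u\cdot\nabla(u\zeta^2)&=2a\zeta\,\nabla u\cdot\nabla(u\zeta)\\
&=2(b-sa)\nabla u\cdot\nabla(u\zeta),
\end{aligned}
\]
where the second equality holds because $\nabla(u\zeta)=0$ almost everywhere on $\{\zeta=0\}$. We integrate over $\om$ and use the equations for $u$ and $v$, followed by \eqref{interp}:
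\begin{equation}\label{weighted}
\int_\om a\zeta^2|\nabla u|^2=2\int_\om b\,\nabla(u-v)\cdot\nabla(u\zeta)\leq C\|u-v\|_{L^2(\om)}^{1/2}.
\end{equation}

Let $T=\zeta(x_0)$ be the maximum of $\zeta$ on $\ov\om$. If $T>0$ and $r=T/(2\Lambda)$, then $B_r(x_0)\subset\om$, because $\zeta=0$ on $\der\om$, and $\zeta\geq T/2$ on this ball. By \eqref{lower} and \eqref{weighted},
\[
T^{K+2}\leq C\|u-v\|_{L^2(\om)}^{1/2},
\]
which is also true if $T=0$. With $\theta=1/(2K+4)$ we conclude that
\[
b-a\leq a\,(T+s-1)\leq C\left(\|u-v\|_{L^2(\om)}^\theta+\|a-b\|_{L^\infty(\der\om)}\right)\quad\text{in }\om.
\]
The hypotheses are symmetric in $(a,u)$ and $(b,v)$, so the same bound holds for $a-b$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Sec4}

From now on $c$ and $C$ depend only on the a-priori data of Section \ref{Sec2}. We first record the standard reduction for one pair of coefficients, omitting the superscript $(j)$.

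\begin{prop}\label{reduction}
For $i=1,2$ we have $c\leq u_i\leq C$ and $\|u_i\|_{C^{1,1/2}(\ov\om)}\leq C$. The functions
\[
a=Du_1^2,\qquad U=\frac{u_2}{u_1}=\frac{H_2}{H_1},\qquad z=\frac1{u_1}
\]
are weak solutions of
\begin{equation}\label{reduced}
\dive(a\nabla U)=0,\qquad-\dive(a\nabla z)=H_1\qquad\text{in }\om,
\end{equation}
with $a=Dg_1^2$, $U=g$ and $z=1/g_1$ on $\der\om$.
\end{prop}

\begin{proof}
The upper bounds follow from (R). For the lower bound, place the origin in $\om$ and let $\phi=\mu_1^{-1}e^{\tau(x_1-\diam\om)}$. For a large $\tau$ depending only on the a-priori data,
\[
\dive(D\nabla\phi)-\sigma\phi=(\tau^2D+\tau\,\der_1D-\sigma)\phi\geq0 .
\]
Since $\phi\leq g_i$ on $\der\om$, (M) gives $u_i\geq\phi\geq c$. Equations \eqref{reduced} follow from \eqref{model} on taking the divergence of
\[
a\nabla U=u_1D\nabla u_2-u_2D\nabla u_1,\qquad a\nabla z=-D\nabla u_1.\qedhere
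\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The left-hand side of \eqref{stab} is at most $C$, so we may assume $\ep+\ep'\leq1$. By Proposition \ref{reduction}, we have $c\leq H_i^{(j)}\leq C$, hence
\[
\|U^{(1)}-U^{(2)}\|_{L^2(\om)}\leq C\ep .
\]
Moreover $\|a^{(1)}-a^{(2)}\|_{L^\infty(\der\om)}\leq\mu_1^2\ep'$. The hypotheses of Theorem \ref{cond} hold for $a^{(1)}$, $a^{(2)}$, $U^{(1)}$, $U^{(2)}$ and $g$, with $C_0,C_1,C_2\leq C$. Therefore
\begin{equation}\label{aest}
\|a^{(1)}-a^{(2)}\|_{L^\infty(\om)}\leq C(\ep^\theta+\ep').
\end{equation}

The difference $Z=z^{(1)}-z^{(2)}$ belongs to $H_0^1(\om)$, and the second equation in \eqref{reduced} gives
\[
\int_\om a^{(1)}|\nabla Z|^2=\int_\om\left(H_1^{(1)}-H_1^{(2)}\right)Z-\int_\om\left(a^{(1)}-a^{(2)}\right)\nabla z^{(2)}\cdot\nabla Z .
\]
Since $|\nabla z^{(2)}|\leq C$, the Poincar\'e inequality and \eqref{aest} yield
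\begin{equation}\label{zest}
\|Z\|_{L^2(\om)}\leq C\|\nabla Z\|_{L^2(\om)}\leq C(\ep^\theta+\ep').
\end{equation}
Finally,
\[
\sigma^{(j)}=H_1^{(j)}z^{(j)},\qquad D^{(j)}=a^{(j)}\left(z^{(j)}\right)^2,
\]
and all the factors are bounded by $C$. The hypothesis on $H_1^{(1)}-H_1^{(2)}$, together with \eqref{aest} and \eqref{zest}, now gives
\[
\|D^{(1)}-D^{(2)}\|_{L^2(\om)}+\|\sigma^{(1)}-\sigma^{(2)}\|_{L^2(\om)}\leq C(\ep^\theta+\ep')\leq2C(\ep+\ep')^\theta.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACZ} G. S. Alberti, S. Cen and Z. Zhou, \emph{Finite element approximation for quantitative photoacoustic tomography in a diffusive regime}, arXiv:2505.05361.

\bibitem{A} G. Alessandrini, \emph{An identification problem for an elliptic equation in two variables}, Ann. Mat. Pura Appl. (4) \textbf{145} (1986), 265--295.

\bibitem{ADFV} G. Alessandrini, M. Di Cristo, E. Francini and S. Vessella, \emph{Stability for quantitative photoacoustic tomography with well-chosen illuminations}, Ann. Mat. Pura Appl. (4) \textbf{196} (2017), 395--406; arXiv:1505.03657.

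\bibitem{AMR} G. Alessandrini, A. Morassi and E. Rosset, \emph{Size estimates}, in Inverse Problems: Theory and Applications, Contemp. Math. \textbf{333}, Amer. Math. Soc., 2003, 1--33.

\bibitem{BR} G. Bal and K. Ren, \emph{Multi-source quantitative photoacoustic tomography in a diffusive regime}, Inverse Problems \textbf{27} (2011), 075003.

\bibitem{BU} G. Bal and G. Uhlmann, \emph{Inverse diffusion theory of photoacoustics}, Inverse Problems \textbf{26} (2010), 085010.

\bibitem{BCDPW} A. Bonito, A. Cohen, R. DeVore, G. Petrova and G. Welper, \emph{Diffusion coefficients estimation for elliptic partial differential equations}, SIAM J. Math. Anal. \textbf{49} (2017), 1570--1592; arXiv:1609.05231.

\bibitem{BCT} E. Bonnetier, M. Choulli and F. Triki, \emph{Stability for quantitative photoacoustic tomography revisited}, arXiv:1905.07914.

\bibitem{Ch} M. Choulli, \emph{Some stability inequalities for hybrid inverse problems}, arXiv:2012.09697.

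\bibitem{GL} N. Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. \textbf{35} (1986), 245--268.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, second edition, Springer, Berlin, 1983.

\bibitem{K} I. Kukavica, \emph{Quantitative uniqueness and vortex degree estimates for solutions of the Ginzburg--Landau equation}, Electron. J. Differential Equations \textbf{2000} (2000), no. 61, 1--15.

\bibitem{RGZ} K. Ren, H. Gao and H. Zhao, \emph{A hybrid reconstruction method for quantitative PAT}, SIAM J. Imaging Sci. \textbf{6} (2013), 32--55.

\bibitem{Z} J. Zhu, \emph{Quantitative uniqueness of elliptic equations}, Amer. J. Math. \textbf{138} (2016), 733--762; arXiv:1312.0576.

\end{thebibliography}

\end{document}
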